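# Limit laws for inter-arrival times of messages on directed networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Messages forwarded at random in a peer to peer network can be modeled as random walkers on a directed graph. Simulations have suggested that their arrivals at a node are not Poissonian, and that the rescaled inter-arrival distribution is universal for Poisson degrees. We derive the large network limit for the three simulated topologies. On each single network the arrivals become a Poisson process, whose rate varies from network to network. With dead ends, the rate is of order $N^{-1/\alpha}$, with $\alpha<1$, and follows a mixture of stable laws. Without dead ends, we prove a local limit theorem for the hitting time that allows nodes with one output and degrees of infinite variance. The pooled inter-arrival distribution then has a power law tail, whose exponent we determine. This exponent is not universal, and on sufficiently heterogeneous scale-free networks it equals the degree exponent.

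## I. Introduction

In a peer to peer botnet, commands pass between infected computers that each know only a few addresses. An outside observer sees little more than the times at which messages reach one machine, and would like to know what these times reveal about the network.

Mihaljev, de Arcangelis and Herrmann [1] modeled the messages as independent walkers on random directed networks and compared their inter-arrival times with SPAM data [2]. Their simulations gave non-exponential distributions. After rescaling by the mean rate, these collapsed onto one curve for Poisson degrees, and onto a stretched exponential when nodes without outputs were excluded. No collapse was found on scale-free networks.

Much has since been learned about such walks. Tishby, Biham and Katzav [3] computed the time until a walker retraces its path or meets a dead end. Bordenave, Caputo and Salez [4] found the mixing time and the stationary distribution for bounded degrees. The most general extension we know, by Cai, Caputo, Perarnau and Quattropani [5], requires bounded outdegrees, all at least two, and a bounded moment of order $2+\eta$ for the indegrees. Cover times and maximal hitting times [6,7] and the spectral gap [8,9] have also been determined, again with outdegrees at least two. None of the three ensembles of Ref. [1] satisfies these hypotheses. The obstacle is real, since nodes with one output form closed loops with positive probability [7].

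Here we obtain limit laws for all three ensembles. Theorem 1 gives the arrival rate in the presence of dead ends. Theorem 2, our main result, gives the hitting time distribution without dead ends, including the effect of closed loops. Beyond convergence of the degree distribution and its mean, it needs only an $x\log x$ moment of the indegrees. Theorem 3 gives the tail of the inter-arrival distribution. As a by-product, the limit law for stationary probabilities in [4,5] and the spectral bound of [8] extend to degrees of infinite variance.

Several methods are borrowed. Light paths in first passage percolation on undirected graphs converge to a Cox process [10–12], and we adapt the conditional Poisson approximation of Ma and Maillard [12] to weights set by the outdegrees. Locating eigenvalues through a limit of the characteristic polynomial follows [13,14]. We make this possible without moment assumptions by an exact second moment formula. It has a known analogue for Haar unitary matrices [15], and rests on a property of exterior powers exploited in [16]. The passage from mixing to hitting times follows Cooper and Frieze [17].

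Section II defines the model and treats a fixed network. Sections III, IV and V deal with random networks, networks without dead ends and scale-free networks. Section VI concludes.

## II. Model

The network has $N$ nodes and $m$ links, obtained by matching outputs to inputs uniformly at random. Loops and multiple links are kept. A message leaves a sender $s$ with $a\ge1$ outputs and follows a uniformly chosen output at each step. It stops at the receiver $r$, which has $b\ge1$ inputs, at a node without outputs (a dead end), or after $L$ steps. Ref. [1] uses $a=b=4$ and $L=2N$. It also prescribes the distance from $s$ to $r$, which we leave free.

For a given network let $f(t)$ be the probability of arrival at step $t$, and let $p=\sum_t f(t)$. One message departs at every integer time, so that $p$ is the stationary arrival rate. Let $g(k)$ be the rate of inter-arrival times $dt>k$, where simultaneous arrivals count as $dt=0$. Pooling the data of many networks gives
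$$P(dt>k)=\mathbb E g(k)/\mathbb E p .$$

We write $\Rightarrow$ for convergence in law, $O_P$ and $o_P$ for orders in probability, and w.h.p. for "with probability tending to one". The letter $C$ denotes positive finite constants.

**Lemma 1.** *On any network, suppose that $\epsilon=\min\{p,(k+1)\max f\}<1$, and put $p'=p/(1-\epsilon)$. Then*
$$e^{-kp'}(1-e^{-p})\le g(k)\le e^{-kp}(1-e^{-p'}).\tag{1}$$
*The arrival counts at $k$ consecutive times are within total variation distance $kp\epsilon$ of independent Poisson$(p)$ variables. Moreover, $g(k)\le1/(k+1)$ always holds.*

*Proof.* Put $F_j(k)=f(j+1)+\dots+f(j+k)$ for $j\in\mathbb Z$. The probability of $k$ consecutive steps without an arrival is $V(k)=\prod_j[1-F_j(k)]$, and $g(k)=V(k)-V(k+1)$. For $l\le k$ we have $F_j(l+1)\le\epsilon$, so
$$f(j+l+1)\le\log\frac{1-F_j(l)}{1-F_j(l+1)}\le\frac{f(j+l+1)}{1-\epsilon}.$$
Summing over $j$ gives $e^{-p'}\le V(l+1)/V(l)\le e^{-p}$, and hence (1).

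Replacing each message by a Poisson(1) number of independent copies makes the counts exactly Poissonian. It changes their law by at most $\sum_jF_j(k)^2\le kp\epsilon$. Finally, $g$ is nonincreasing and $\sum_kg(k)\le1$. ∎

Below, $\epsilon$ tends to zero on the relevant time scale. The problem is thus to find the law of $p$.

## III. Random networks

Each node has a Poisson$(c)$ number of outputs with independent uniform endpoints, where $c=\langle k\rangle>1$. Given the degrees, this is the uniform matching. We condition on $s$ having $a$ outputs and $r$ having $b$ inputs. With $\xi$ a Poisson$(c)$ variable, define $\alpha\in(0,1)$, $H$ and $\kappa$ by
$$\mathbb E\,\xi^{1-\alpha}=1,\qquad H=\mathbb E[\xi^{1-\alpha}\log\xi],\qquad \kappa=\frac{\Gamma(1-\alpha)}{\alpha H},\tag{2}$$
where $\xi=0$ contributes nothing. The exponent $\alpha$ increases strictly with $c$. It exceeds $1/2$ for $c\ge2$, since then $\mathbb E\sqrt\xi>1$. Put $\sigma=\mathbb E[\xi^{1-2\alpha};\xi\ge1]<1$.

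Two independent trees describe the surroundings of $s$ and $r$. In the first, $s$ has $a$ children and every other node has Poisson$(c)$ children. Let $y_u$ be the probability that a walker goes from $s$ to $u$. In the second, $r$ has $b$ predecessors, and every other node has Poisson$(c)$ predecessors and an independent outdegree distributed as $1+\xi$. Let $x_v$ be the probability of following the path from $v$ to $r$.

Summing over generation $h\ge1$, put $Y_h=\sum y_u^\alpha$ and $X_h=\sum x_v^\alpha$. By (2) these are martingales, with means $a^{1-\alpha}$ and $b/c$. The sums $\sum y_u^{2\alpha}$ and $\sum x_v^{2\alpha}$ have mean $O(\sigma^h)$, so the martingales converge in $L^2$ to limits $Y$ and $X$.

**Theorem 1.** *Let $\alpha>1/2$ and $L\ge2\log^2N$. For $\lambda>0$,*
$$\mathbb E\,e^{-\lambda N^{1/\alpha}p}\to\Psi(\lambda):=\mathbb E\,e^{-\kappa XY\lambda^\alpha}.\tag{3}$$
*For $x>0$, the pooled rate of long inter-arrival times satisfies*
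$$N^{1/\alpha}\,\mathbb E g(\lfloor xN^{1/\alpha}\rfloor)\to-\Psi'(x).\tag{4}$$

The limit in (3) is $(\kappa XY)^{1/\alpha}$ times an independent positive stable variable, a form familiar from [18].

*Proof.* Fix $h$. Reveal the outputs of nodes at distance less than $h$ from $s$, the inputs of nodes at distance less than $h$ to $r$, and the outputs of nodes at distance $1,\dots,h$ to $r$. Let $\mathcal R$ be the set of nodes seen. Its size is tight, and the revealed links can be coupled w.h.p. with the two trees. We condition on them. Constants $C$ below do not depend on $h$.

Let $u$ and $v$ range over generation $h$ of the two trees. Unrevealed outputs have independent uniform endpoints among $N'=N-O(1)$ admissible nodes, and their number at each node is Poisson$(cN'/N)$.

A *route* is a sequence of links $u=w_1\to\dots\to w_\ell\to v$ in which $w_2,\dots,w_\ell$ are distinct and outside $\mathcal R$. We require $\ell\le\ell_0=\log^2N$, and that the outdegrees $d_1,\dots,d_\ell$ be at most $\log N$. Its rescaled weight is
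$$\phi=N^{1/\alpha}y_ux_v/(d_1\cdots d_\ell).$$

*Step 1: only routes matter.* Generate each unrevealed link when the walker first uses it. Call the link special if it ends in $\mathcal R$ or at a visited node.

Each new link leads to a dead end with probability at least $e^{-c}/2$. Using more than $\ell_0$ new links, or meeting an outdegree above $\log N$, therefore has probability smaller than any power of $1/N$. Two special links among the first $\ell_0$ have probability $O(\ell_0^4/N^2)$. Outside these events, a walker that reaches $r$ follows the first tree, a route, and the second tree. Since $1/\alpha<2$,
$$N^{1/\alpha}p=\sum_{\rm routes}\phi+o_P(1).$$

*Step 2: the mean number of routes.* Under a law $\tilde{\mathbb P}$, let $d_1,d_2,\dots$ be independent with $\tilde{\mathbb P}(d=j)=j^{1-\alpha}\mathbb P(\xi=j)$, and put $S_\ell=\sum_{i\le\ell}\log d_i$. Counting the choices of nodes and links, the mean number of routes from $u$ to $v$ with prescribed outdegrees is, uniformly,
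$$\frac{1+o(1)}N\prod_id_i\,\mathbb P(\xi=d_i)=\frac{1+o(1)}N\,e^{\alpha S_\ell}\prod_i\tilde{\mathbb P}(d_i).$$
The steps of $S_\ell$ are nonlattice with mean $H$. The key renewal theorem [19] gives
$$\Phi(t):=\sum_{\ell\ge0}\tilde{\mathbb E}[e^{\alpha S_\ell};S_\ell<t]\sim\frac{e^{\alpha t}}{\alpha H},\qquad \Phi(t)\le Ce^{\alpha t}\ \text{ for all }t.\tag{5}$$
For $t=\alpha^{-1}\log N+O(1)$, the restrictions on $\ell$ and $d_i$ remove only $o(N)$ from this sum. The mean number of routes with $\phi>w$ thus tends to $X_hY_hw^{-\alpha}/(\alpha H)$, and is at most $CX_hY_hw^{-\alpha}$ for every $w>0$. Integrating this bound, routes with $\phi\le\delta$ have mean total weight at most $CX_hY_h\delta^{1-\alpha}$.

*Step 3: Poisson approximation.* Call a route heavy if $\phi>\delta$, and mark each heavy route independently with probability $1-e^{-\lambda\phi}$. The probability of no mark is the Laplace transform of the total heavy weight. The mean number $\Lambda$ of marks satisfies
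$$\Lambda\to\frac{X_hY_h}H\int_\delta^\infty(1-e^{-\lambda w})\,w^{-1-\alpha}\,dw.\tag{6}$$

Potential routes with no common node $w_i$ depend on disjoint sets of independent variables. By the Chen–Stein bound [20, Theorem 1], the probability of no mark differs from $e^{-\Lambda}$ by at most $\Sigma_1+\Sigma_2$. Here $\Sigma_1$ sums, over pairs of potential routes with a common node, the product of their probabilities of being present and heavy. The term $\Sigma_2$ is the mean number of ordered pairs of distinct heavy routes with a common node. We claim that
$$\Sigma_1+\Sigma_2\le C\delta^{-2\alpha}\Big(X_h^2\sum_uy_u^{2\alpha}+Y_h^2\sum_vx_v^{2\alpha}\Big)+o(1).\tag{7}$$

In $\Sigma_1$, pairs with the same $u$ obey this bound by Step 2. The others contribute $O(\ell_0^2/N)$, by symmetry of the nodes outside $\mathcal R$.

For $\Sigma_2$, condition on one heavy route and its outdegrees. Cut a second route at the common nodes, and call the pieces that are not links of the first route *detours*. The second route is determined by its detours.

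Give a detour the weight $\prod d^{-\alpha}$, over all its nodes except the last. For given ends and length, the mean total weight of detours is at most $\log N/N'$, by (2). Summing over ends and lengths gives $O(\log^7N/N)$. Distinct detours use the outputs of distinct nodes, and $\mathbf 1_{\phi>\delta}\le(\phi/\delta)^\alpha$. Second routes with two or more detours therefore contribute $O(\log^{14}N/N)$.

If the only detour runs from $w_i$ to $w_j$, then $i<j$. By (5), the mean number of such heavy routes is at most
$$C\delta^{-\alpha}\,\big[y_u^\alpha d_i(d_1\cdots d_i)^{-\alpha}\big]\,\big[x_v^\alpha(d_j\cdots d_\ell)^{-\alpha}\big].$$
If the detour instead ends in the second tree, the second bracket is replaced by $X_h$. If it starts at another node $u'$, the first bracket is replaced by $Y_h$.

Now sum over the first route. By (5) again, the mean number of heavy routes with prescribed first $i$ and last $k$ outdegrees is at most $C\delta^{-\alpha}(y_ux_v)^\alpha\prod\tilde{\mathbb P}(d)$, the product running over those outdegrees. Since $\tilde{\mathbb E}d^{-\alpha}=\sigma<1$, the sums over $i$ and $k=\ell-j+1$ are convergent geometric series. This proves (7).

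Let $N\to\infty$, then $h\to\infty$, then $\delta\to0$. The bound (7) vanishes, the light routes disappear, and the integral in (6) tends to $\Gamma(1-\alpha)\lambda^\alpha/\alpha$. This proves (3).

With $\hat p=N^{1/\alpha}p$, Lemma 1 gives $N^{1/\alpha}g(\lfloor xN^{1/\alpha}\rfloor)=\hat pe^{-x\hat p}+o_P(1)$. The left side is at most $1/x$, so bounded convergence gives (4). ∎

The scaling function $\Psi''(x)$ behaves as $x^{\alpha-2}$ for small $x$. Its exponent changes with $c$, so no rescaling of the axes gives an exact collapse. The change is small, however. Equation (2) implies $1-\alpha\le e^{-c}/\mathbb E[\log\xi;\xi\ge1]$, which is below $0.02$ for $c\ge4$.

## IV. Random networks without dead ends

We now prescribe indegrees $d_v^-$ and outdegrees $d_v^+\ge1$, with those of $s$ and $r$ bounded. We assume:

1. The empirical law of $(d_v^-,d_v^+)$ converges to that of $(D^-,D^+)$, and $m/N\to\mu=\mathbb ED^-=\mathbb ED^+<\infty$.
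2. The quantities $d_v^-\log d_v^-$ are uniformly integrable under the empirical laws.
3. $\rho:=\mathbb E[D^-/D^+]/\mu<1$.

Indegree and outdegree may be correlated. The last condition only excludes the case in which almost all links end at nodes with one output.

Let $(\hat D^-,\hat D^+)$ have the law of $(D^-,D^+)$ biased by $D^+$. Consider a branching process, started from weight one, in which an individual has $\hat D^-$ children, each carrying its weight divided by $\hat D^+$. The total weight of a generation is a martingale. Its limit $\Omega$ satisfies
$$\Omega\overset d=\frac1{\hat D^+}\sum_{j=1}^{\hat D^-}\Omega_j,\tag{8}$$
where the $\Omega_j$ are independent copies.

By Biggins' theorem [21], when $0<\mathbb E[D^-\log D^+]<\infty$, one has $\mathbb E\Omega=1$ if $\mathbb E[D^-\log^+(D^-/D^+)]<\infty$, and $\Omega=0$ otherwise. Our assumptions give $\mathbb E\Omega=1$, since $D^-\log D^+\le D^-\log D^-+D^+$. For independent degrees, the $x\log x$ moment is thus also necessary for a nonzero limit.

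A *trap* is a cycle of nodes with one output each. Define an integer variable $K$, which will count the links entering traps, by
$$\mathbb Ez^K=\frac{1-\nu(1)}{1-\nu(z)},\qquad \nu(z)=\frac1\mu\,\mathbb E[D^-z^{D^--1};D^+=1].\tag{9}$$
Let $W$ be a sum of $b$ copies of $\Omega$, and $Z$ a sum of $K$ further copies, all independent.

**Theorem 2.** *There are functions $W_N,Z_N$ of the network with $(W_N,Z_N)\Rightarrow(W,Z)$ such that, for $L=\infty$, $\max f=O_P(m^{-1/2})$ and*
$$\sup_{t\ge\log^2N}\Big|\,mf(t)-W_N\,e^{-(W_N+Z_N)t/m}\Big|\to0\quad\text{in probability}.\tag{10}$$
*If $L/m\to\tau\in(0,\infty)$, then*
$$p\Rightarrow\mathcal P=W\int_0^\tau e^{-(W+Z)x}dx,\qquad P(dt>k)\to\frac{\mathbb E[e^{-k\mathcal P}(1-e^{-\mathcal P})]}{\mathbb E\mathcal P}.\tag{11}$$

The receiver and the traps thus compete for messages, at rates $W/m$ and $Z/m$. The proof rests on an estimate that holds for every matrix.

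**Lemma 2.** *Let $U$ be the restriction of a uniform $n\times n$ permutation matrix to the space $\mathbf 1^\perp$ of vectors with zero sum. For an operator $T$ on this space, put $\Delta_T(z)=\det(I-zTU)$ and $\rho_T=\|T\|_{\rm HS}^2/(n-1)$, where HS denotes the Hilbert–Schmidt norm. For $x,\eta\in\mathbf 1^\perp$,*
$$\mathbb E|\Delta_T(z)|^2\le\sum_{k\ge0}\rho_T^k|z|^{2k},$$
$$\mathbb E|\Delta_{T+x\eta^\top}(z)-\Delta_T(z)|^2\le\frac{\|x\|^2\|\eta\|^2}{n-1}\sum_{k\ge1}k^2\rho_T^{k-1}|z|^{2k}.$$

*Proof.* Expand in exterior powers: $\Delta_T(z)=\sum_k(-z)^k\,{\rm tr}(\Lambda^kT\,\Lambda^kU)$. The representations $\Lambda^kU$, $0\le k\le n-1$, of the symmetric group are irreducible and pairwise inequivalent [22]. Schur orthogonality gives, for any operators $M_k$,
$$\mathbb E\Big|\sum_k{\rm tr}(M_k\Lambda^kU)\Big|^2=\sum_k\|M_k\|_{\rm HS}^2\Big/\binom{n-1}k .$$
Now $\|\Lambda^kT\|_{\rm HS}^2$ is the $k$th elementary symmetric polynomial in the squared singular values of $T$. By Maclaurin's inequality it is at most $\binom{n-1}k\rho_T^k$. This gives the first bound.

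The difference $\Lambda^k(T+x\eta^\top)-\Lambda^kT$ is contraction with $\eta$, followed by $\Lambda^{k-1}T$, followed by exterior multiplication by $x$. Its HS norm is therefore at most $\|x\|\|\eta\|\|\Lambda^{k-1}T\|_{\rm HS}$. The second bound follows from $\binom{n-1}{k-1}/\binom{n-1}k=k/(n-k)\le k^2/(n-1)$. ∎

*Proof of Theorem 2. Step 1: cycles and traps.* Give a cycle the weight $\phi=\prod1/d_v^+$, so that traps are the cycles of weight one. Among nodes with degrees at most $D_0$, the usual method of moments [23] shows that cycles of bounded length are w.h.p. disjoint and converge to a Poisson process. The intensity of cycles of length $k$ with given degrees is
$$\frac1k\prod_{j=1}^k\frac{d_j^-d_j^+}{\mu}\,\mathbb P(D^-=d_j^-,D^+=d_j^+).\tag{12}$$
Conditioning on finitely many links that form traps or trees does not change this limit for the other cycles.

A walker started at an input can return to it in $k$ steps only if one of the at most $k$ links it exposes ends there. Closed walks of length $k$ through a set $A'$ of inputs therefore have mean total weight at most $k^2|A'|/(m-k)$. By assumption 1, nodes with a degree above $D_0$ own a vanishing fraction of the inputs as $D_0\to\infty$. We may thus remove the degree cutoff when counting traps or summing weights of closed walks. For the same reason, closed walks of bounded length through any fixed finite set of inputs are negligible.

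The mean number of traps of length $k$ is $(k-1)!\,e_k/[m(m-1)\cdots(m-k+1)]$, where $e_k$ is the elementary symmetric polynomial in the indegrees of nodes with one output. By Maclaurin's inequality this is at most $\nu_N^k/k$, with $\nu_N=m^{-1}\sum_{d_v^+=1}d_v^-\to\nu(1)\le\rho<1$. Long traps are thus uniformly unlikely. By (12), the number of links entering traps has limiting generating function $\exp\sum_k[\nu(z)^k-\nu(1)^k]/k$, which is (9). W.h.p. neither $s$ nor $r$ lies on a trap.

It suffices to work conditionally on the traps being a given family with a bounded number of inputs. We first condition only on the links of this family. The remaining $n=m-O(1)$ outputs and inputs are matched by a uniform permutation matrix $\Pi$. The event $\mathcal N$ that there is no further trap has probability tending to $1-\nu(1)>0$.

Let $A$ be the set of remaining inputs of $r$ and of the traps. Let $y$ be the uniform probability vector on the outputs of $s$. Define a stochastic matrix $B$ from inputs to outputs as follows. Row $i\notin A$ is uniform on the outputs of the node owning $i$, and row $i\in A$ equals $y$. Then $Q=B\Pi$ describes a walker that restarts from the sender whenever it enters $A$.

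Let $P_0$ be the orthogonal projection on $\mathbf 1^\perp$, and let $T$ be the restriction of $P_0B$ to that space. Since $B\mathbf 1=\mathbf 1$,
$$\det(I-zQ)=(1-z)\Delta_T(z),\qquad \rho_T\le\|B\|_{\rm HS}^2/(n-1)\to\rho .$$

*Step 2: a zero-free disc.* By Lemma 2, the functions $\Delta_T$ are tight for locally uniform convergence in $|z|<\rho^{-1/2}$. Their coefficients are polynomials in the traces of powers of $Q$. By Step 1, these traces converge jointly:
$${\rm tr}\,Q^k\Rightarrow\sum_{|\mathcal C|\text{ divides }k}|\mathcal C|\,\phi_{\mathcal C}^{\,k/|\mathcal C|},$$
where $\mathcal C$ runs over the Poisson cycles (12). Put $s_k=\sum_{|\mathcal C|=k}\phi_{\mathcal C}$. Then, jointly with the numbers of further traps of each length,
$$\Delta_T(z)\Rightarrow\exp\Big[-\sum_k\big(s_k-\tfrac1k\big)z^k\Big]\prod_{\mathcal C}\big(1-\phi_{\mathcal C}z^{|\mathcal C|}\big)e^{\phi_{\mathcal C}z^{|\mathcal C|}}.\tag{13}$$
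By (12), $\mathbb Es_k=1/k$ and ${\rm Var}\,s_k=\mathbb E\sum_{|\mathcal C|=k}\phi_{\mathcal C}^2=\rho^k/k$. Both the series and the product therefore converge absolutely in $|z|<\rho^{-1/2}$, almost surely.

The limit vanishes only where some $\phi_{\mathcal C}z^{|\mathcal C|}=1$. Without traps it has no zero in the closed unit disc. We can thus choose $R\in(1,\rho^{-1/2})$ and $\delta>0$ so that the event
$$\mathcal G=\{\min_{|z|\le R}|\Delta_T(z)|\ge\delta\}$$
contains all of $\mathcal N$ except for an arbitrarily small limiting probability. We work on $\mathcal G$, and constants may depend on $R$, $\delta$ and $|A|$.

*Step 3: mixing.* Fix $i\in A$, let $\mathbf e_i$ be its unit vector, and put $x=P_0\mathbf e_i$. For deterministic $\eta\perp\mathbf 1$ we have $\eta^\top\Pi Q^t\mathbf e_i=\eta^\top U(TU)^tx$. The formula for a rank one perturbation of a determinant gives
$$\sum_{t\ge0}z^{t+1}\eta^\top\Pi Q^t\mathbf e_i=\frac{\Delta_T(z)-\Delta_{T+x\eta^\top}(z)}{\Delta_T(z)}.$$
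Parseval's identity on $|z|=R$ and Lemma 2 yield
$$\mathbb E\Big[\mathbf 1_{\mathcal G}\sum_tR^{2t}(\eta^\top\Pi Q^t\mathbf e_i)^2\Big]\le C\|\eta\|^2/n.\tag{14}$$

Put $w_t=\mathbf 1^\top Q^t\mathbf e_i$ and $\omega=B^\top\mathbf 1$. The vector $\omega$ is nonnegative with sum $n$, and
$$w_{t+1}-w_t=(P_0\omega)^\top\Pi Q^t\mathbf e_i .$$
Since $\|\omega\|\le n$, Eq. (14) bounds these increments by $O_P(n^{1/2})R^{-t}$, uniformly in $t$. Hence $w_t$ converges to a limit $n\pi_i\ge0$, with $\pi_i=O_P(n^{-1/2})$. Applying (14) also to $\eta=P_0y$, we find
$$\sup_t\,R^t\,|y^\top\Pi Q^t\mathbf e_i-\pi_i|=O_P(n^{-1/2}).\tag{15}$$

*Step 4: the law of $\pi_i$.* Let $\mathcal H$ be the event that $y^\top\Pi Q^t\mathbf e_i\le n^{-1/3}$ for all $t$ and all $i\in A$. By (15), $\mathbb P(\mathcal G\setminus\mathcal H)\to0$.

For an output $o$, the entry $(\Pi Q^t\mathbf e_i)_o$ is the probability that a walker leaving through $o$ is at $i$ at step $t+1$. The first entrance into $A$ requires a newly exposed link. Averaged over networks, it occurs at step $j+1$ with probability at most $|A|/(n-j)$. Decomposing at this entrance gives, for $t\le\log n/\log R$,
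$$\mathbb E[\mathbf 1_{\mathcal H}(\Pi Q^t\mathbf e_i)_o]\le\frac{|A|\,(1+tn^{-1/3})}{n-t}\le\frac Cn.\tag{16}$$

For each $t$ write $\omega=\omega'+\omega''$, where $\omega''$ keeps the entries exceeding $R^t$. Then $\|\omega'\|^2\le nR^t$, and $\omega''=0$ unless $R^t<n$. Use (14) for $P_0\omega'$ and (16) for $P_0\omega''$:
$$\mathbb E[\mathbf 1_{\mathcal G\cap\mathcal H}|w_{t+1}-w_t|]\le CR^{-t/2}+C\|\omega''\|_1/n .$$
On the outputs of a node $v\ne s$ we have $\omega_o\le d_v^-/d_v^+$, and on those of $s$ the entries are bounded. Summing over $t\ge h$, for large $h$,
$$\mathbb E[\mathbf 1_{\mathcal G\cap\mathcal H}|n\pi_i-w_h|]\le CR^{-h/2}+\frac Cn\sum_{v:\,d_v^->R^h}d_v^-\log d_v^- .$$
By assumption 2 this vanishes as $h\to\infty$, uniformly in $N$.

For fixed $h$, explore backwards $h$ steps from each input in $A$. Each input is matched with a uniform remaining output, whose node has the limiting degree law $(\hat D^-,\hat D^+)$. W.h.p. the explored sets are disjoint trees avoiding $s$ and $r$. The values $w_h$ therefore converge to independent copies of the martingale defining $\Omega$. By Step 1 they are asymptotically independent of $\mathcal N$. Conditionally on $\mathcal N$, the numbers $m\pi_i$, $i\in A$, thus converge to independent copies of $\Omega$.

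Let the subscripts $r$ and $A$ denote sums over the inputs of $r$ and over $A$. Then $W_N=m\pi_r$ and $Z_N=m(\pi_A-\pi_r)$ have the stated limit.

*Step 5: hitting times.* Fix $1<R_1<R_2<R$. By (15),
$$G_i(z):=\sum_tz^{t+1}y^\top\Pi Q^t\mathbf e_i=\frac{z\pi_i}{1-z}+\varepsilon_i(z),$$
where $\varepsilon_i$ is analytic and $O_P(m^{-1/2})$ on $|z|\le R_2$. Successive restarts are independent, so the renewal equation gives
$$\sum_tf(t)z^t=\frac{G_r}{1+G_A}=\frac{z\pi_r+(1-z)\varepsilon_r}{(1-z)(1+\varepsilon_A)+z\pi_A}.$$
By Rouché's theorem the denominator has w.h.p. exactly one zero in $|z|\le R_1$. This zero is real and equals $z_0=1+\pi_A(1+o_P(1))$, and the derivative there is $-1+o_P(1)$. Moving the contour in Cauchy's formula to $|z|=R_1$, we obtain, uniformly in $t$,
$$f(t)=[\pi_r+o_P(1/m)]\,z_0^{-t}+O_P(m^{-1/2})R_1^{-t}.$$
This proves (10) and the bound on $\max f$. Summing over $t\le L$ gives $p\Rightarrow\mathcal P$. Lemma 1 and bounded convergence complete (11). ∎

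**Corollary.** *Under the same assumptions, let all outdegrees be at least $d_*\ge2$. Then w.h.p. the unstopped walk has a unique stationary distribution $\pi$, and $m\pi(r)\Rightarrow W$. Its other eigenvalues have modulus at most $\max\{\sqrt\rho,1/d_*\}+o_P(1)$.*

*Proof.* There are no traps. Take $s=r$ in Steps 1–4, so that $Q$ describes the unstopped walk and has the same nonzero eigenvalues. The zeros of (13) have modulus at least $d_*$, which gives the spectral bound and uniqueness. The $\pi_i$ are then the stationary probabilities of the inputs. ∎

Equation (10) also covers $M$ messages sent at once, with $M/m\to\lambda$ and $L/m\to\tau$. An arrival at $t$ followed by $k$ empty steps has probability $[1-F_t(k)]^M-[1-F_{t-1}(k+1)]^M$. Summing over $t$, the expected number of gaps longer than $k$ on a given network, divided by $m$, converges in law to
$$\int_0^\tau e^{-kJ(x)}(1-e^{-J(x)})\,dx,\qquad J(x)=\lambda We^{-(W+Z)x}.$$
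If $J(\tau)$ is large, almost all gaps are zero or one, as observed in [1]. If $J(0)\to\infty$ and $J(\tau)\to0$, the integral for $k\ge1$ approaches $\log(1+1/k)/(W+Z)$, which corresponds to a $k^{-2}$ distribution. Gaps in geometric samples have been studied in [24].

## V. Scale-free networks

Let $D^-$ and $D^+$ be independent copies of a variable $D\ge1$. We take $\mathbb P(D=j)=j^{-\gamma}/\zeta(\gamma)$ with $\gamma>2$. For comparison we also treat the Poisson networks without dead ends of Ref. [1], for which $D=1+\xi$. Theorem 2 applies to both, for instance when the indegrees are sampled independently and the outdegrees are a random permutation of them.

Put $q=\mathbb P(D=1)$, let $\hat D$ be the size-biased version of $D$, and define $\beta>0$ by $q\,\mathbb E\hat D^\beta=1$. In the two cases this reads
$$\zeta(\gamma-1-\beta)=\zeta(\gamma)\zeta(\gamma-1),\qquad \mathbb E(1+\xi)^{1+\beta}=(1+c)e^c.\tag{17}$$

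**Theorem 3.** *The limiting pooled distribution (11) satisfies $P(dt=k)\sim Ck^{-2-\theta}$ as $k\to\infty$. For Poisson networks without dead ends, $\theta=b\beta$. For scale-free networks with $b\beta\ne\gamma-2$,*
$$\theta=\min\{b\beta,\ \gamma-2\}.$$

The two candidates correspond to a poorly fed receiver and to a trap containing a hub.

*Proof. Small values of $W$.* We use an implicit renewal argument of the kind in [25]. A related lower tail for bounded degrees appears in [7].

Put $\varphi(\lambda)=\mathbb Ee^{-\lambda\Omega}$ and $\Theta(x)=\mathbb Ex^D=qx+O(x^2)$. Equation (8) gives $\varphi(\lambda)=\mathbb E\,\Theta(\varphi(\lambda/\hat D))$. Since $\varphi(\infty)<1$ is a fixed point of $\Theta$, it is zero.

Fix $\beta'\in(\beta/2,\beta)$. Choose $q'>q$ with $q'\mathbb E\hat D^{\beta'}<1$, and $\lambda_0$ such that $\Theta(\varphi(\lambda))\le q'\varphi(\lambda)$ for $\lambda\ge\lambda_0$. Then
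$$\lambda^{\beta'}\varphi(\lambda)\le q'\,\mathbb E\hat D^{\beta'}\sup_{u\le\lambda}u^{\beta'}\varphi(u)+\lambda_0^{\beta'}\,\mathbb E\hat D^{\beta'},$$
so $\lambda^{\beta'}\varphi(\lambda)$ is bounded.

Put $\psi(t)=e^{\beta t}\varphi(e^t)$ and $\chi(t)=e^{\beta t}[\Theta(\varphi(e^t))/q-\varphi(e^t)]$. The function $\chi$ is positive, continuous and at most $C\min\{e^{\beta t},e^{(\beta-2\beta')t}\}$. Moreover
$$\psi(t)=\mathbb E\big[q\hat D^\beta\,(\psi+\chi)(t-\log\hat D)\big].$$
This is a renewal equation whose step is nonlattice with finite positive mean, and $\psi(t)\le e^{\beta t}$. Iterating it and applying the key renewal theorem shows that $\psi(t)$ tends to a positive finite constant as $t\to\infty$. Karamata's Tauberian theorem [19], applied to $\varphi^b$, gives
$$\mathbb P(W\le\epsilon)\sim C\epsilon^{b\beta}.\tag{18}$$

*Large values of $Z$.* By (9), $K$ is a geometric sum of copies of $\hat D-1$. For $e>1$, the moment $\mathbb E\Omega^e$ is finite when $\mathbb ED^e<\infty$ and $\mathbb ED^{1-e}<1$ [26], and the second condition always holds here. In the Poisson case, $Z$ therefore has all moments.

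In the scale-free case, a geometric sum of variables with regularly varying tail inherits that tail up to a constant [27]. Thus $\mathbb P(K>z)\sim Cz^{2-\gamma}$. Choose $\max\{1,\gamma-2\}<e<\gamma-1$. For $\delta>0$, the Marcinkiewicz–Zygmund inequality gives
$$\mathbb P\big(Z>z,\ K\le(1-\delta)z\big)\le Cz^{-e}\,\mathbb E[K^{\max\{1,e/2\}};K\le z]=o(z^{2-\gamma}).$$
The law of large numbers supplies the matching lower bound, so
$$\mathbb P(Z>z)\sim Cz^{2-\gamma}.\tag{19}$$

*Small values of $\mathcal P$.* We have $\mathcal P\ge W/(\tau^{-1}+W+Z)$. For $\epsilon\le1/2$, the event $\mathcal P\le\epsilon$ thus forces $W\le2\epsilon(\tau^{-1}+Z)$.

If $\mathbb EZ^{b\beta}<\infty$, condition on $Z$. By (18), $\epsilon^{-b\beta}\,\mathbb P(\mathcal P\le\epsilon\mid Z)$ tends to $C(\int_0^\tau e^{-Zx}dx)^{-b\beta}$ and is dominated by $C(\tau^{-1}+Z)^{b\beta}$.

If $\gamma-2<b\beta$, condition on $W$ and use $\mathcal P\sim W/Z$ for large $Z$. By (19), $\epsilon^{2-\gamma}\,\mathbb P(\mathcal P\le\epsilon\mid W)$ converges to a multiple of $W^{2-\gamma}$ and is dominated by another. This is integrable by (18).

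In both cases $\mathbb P(\mathcal P\le\epsilon)\sim C\epsilon^\theta$. Finally, (11) gives
$$P(dt=k)=\frac{\mathbb E[e^{-(k-1)\mathcal P}(1-e^{-\mathcal P})^2]}{\mathbb E\mathcal P}\sim Ck^{-2-\theta},$$
by the Abelian theorem for Laplace transforms. ∎

For Poisson degrees, $\mathbb E(1+\xi)^3=c^3+6c^2+7c+1$. Comparison with (17) shows that $\beta<2$ at $c=3$ and $\beta>2$ at $c=4$. The limiting distribution is therefore neither universal nor a stretched exponential. With $b=4$ its exponent is close to ten at these connectivities, so the power law is hard to detect numerically.

For scale-free networks, the fact that $(x-1)\zeta(x)$ increases for $x>1$ turns (17) into $\beta>(\gamma-2)[1-1/\zeta(\gamma)]$. Whenever $b\ge2$ and $\zeta(\gamma)\ge b/(b-1)$, the traps dominate and
$$P(dt=k)\sim Ck^{-\gamma}.$$
For $b=4$ this includes the whole range $2<\gamma\le5/2$.

## VI. Conclusions

On one large network of any of the three types, messages sent one by one arrive as a Poisson process. The non-exponential limit laws appear when data from different networks are pooled, and do not signal temporal correlations. Within this model, stationary arrivals at one receiver reveal to leading order only a rate.

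Pooled data carry more information. With dead ends they determine $\alpha$, and hence the mean degree. Without dead ends their tail determines $\theta$, and on sufficiently heterogeneous scale-free networks it gives the degree exponent directly. For both Poisson ensembles the limiting shape depends on the mean degree, so the collapse seen in [1] does not reflect an exact universal law for typical senders and receivers.

The results are asymptotic, and we have not estimated finite size corrections. These may be large in Theorem 1 when $\alpha$ is close to one. We have not treated a prescribed sender–receiver distance, simultaneous sending with dead ends, or the cases $\alpha\le1/2$, $\gamma\le2$ and $b\beta=\gamma-2$.
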